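\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\CC}{C}
\DeclareMathOperator{\UC}{UC}

\title{A Quadratic Certificate Separation from Rows and Columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balodis proved that a monotone partial Boolean function $f$ can have an undefined input at which ruling out either value takes $\CC(f)^{2-o(1)}$ bits. We give a short proof of this theorem with the bound $\CC(f)^2/16$, which is optimal up to the constant. The function is explicit, and both lower bounds come from the same pigeonhole argument. The construction takes a device of Ben-David and Kothari and uses it to set the rows of a matrix against its columns.
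\end{abstract}

\section{The puzzle}

In 2021, Ben-David, G\"o\"os, Jain, and Kothari \cite{hex} reduced several separation problems in query and communication complexity to a puzzle about partial functions $f:\{0,1\}^N\to\{0,1,*\}$, where $*$ means ``undefined''.

A \emph{partial input} $\rho$ fixes some of the variables, and its size $|\rho|$ is their number. For $b\in\{0,1\}$, it is a \emph{$b$-certificate} if $f=b$ on all its completions, and a \emph{$\bar b$-certificate} if $f\neq b$ on all its completions. Write $\CC_b(f,x)$ and $\CC_{\bar b}(f,x)$ for the smallest sizes of such certificates that agree with $x$. Let $\CC_b(f)$ be the largest $\CC_b(f,x)$ with $f(x)=b$, and put $\CC(f)=\max\{\CC_0(f),\CC_1(f)\}$. We call $f$ \emph{monotone} if raising a bit from $0$ to $1$ never decreases $f$ in the order $0<*<1$.

\medskip
\noindent\textbf{Puzzle.} For which $\alpha$ are there partial functions $f$, with $\CC(f)\to\infty$, and inputs $z\in f^{-1}(*)$ such that $\min\{\CC_{\bar0}(f,z),\CC_{\bar1}(f,z)\}\geq\CC(f)^{\alpha-o(1)}$?
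\medskip

The Hex function of \cite{hex} gives $\alpha=1.5$. Balodis \cite{balodis} reached the optimal $\alpha=2$ with a monotone function built from random maps and analysed by Chernoff and union bounds. The merged paper \cite{merged} uses pairwise independent hashing, Chebyshev's inequality and a random hitting set instead. Pabbaraju \cite{pabbaraju} improved the bound to $\Omega(\CC(f)^2)$ through a probabilistic construction of an unambiguous DNF (see \cite{aik} for a variant), and showed that the minimum in the puzzle never exceeds $\CC(f)^2$.

The closest work, and the simplest earlier argument we know, is due to Ben-David and Kothari \cite{bk}. Their explicit total function describes races between labelled athletes, who also submit cards recording their results. It has unambiguous $1$-certificates of size $O(n\log n)$ and needs $0$-certificates of size $\Omega(n^2)$. To reach Balodis's theorem from there, one converts it to a partial function \cite[Section~5.2]{merged} and then makes that function monotone \cite[Remark~15]{hex}.

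We borrow the central device of \cite{bk}, which has a precursor in \cite{pabbaraju}: each contest is settled at the first decisive position of a list, and the winner has a budget for the sum of these positions. Lemma~\ref{lem:free} below is a bare form of the counting step in \cite[Lemma~4]{bk}. What we add is to hold the contests between rows and columns, which must cross just as the paths in Hex do, and to output the winning side. The labels, the cards, the logarithm and both conversions then disappear, and the two lower bounds become mirror images. As in \cite{balodis}, monotonicity comes from using pairs of bits.

\section{The solution}

We prove Balodis's theorem in the following form.

\begin{thm}\label{thm:main}
For every $n\geq1$ there are a monotone partial Boolean function $f$ on $2n^3$ variables and an input $z\in f^{-1}(*)$ such that
\[
n\leq\CC(f)\leq4n,\qquad \CC_{\bar0}(f,z)\geq n^2,\qquad \CC_{\bar1}(f,z)\geq n^2 .
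\]
In particular, the last two quantities are at least $\CC(f)^2/16=\CC(f)^{2-o(1)}$.
\end{thm}

Write $[n]=\{1,\dots,n\}$.

\begin{lem}\label{lem:free}
If $F\subseteq[n]^3$ and $|F|<n^2$, then there are $i,t_1,\dots,t_n\in[n]$ such that $t_1+\dots+t_n\leq2n$ and $(i,j,t_j)\notin F$ for all $j\in[n]$.
\end{lem}

\begin{proof}
Some $i$ is the first coordinate of fewer than $n$ triples of $F$. If $m_j$ of these triples have second coordinate $j$, we can choose $t_j\leq m_j+1\leq n$ with $(i,j,t_j)\notin F$. Then $\sum_j t_j\leq n+\sum_j m_j\leq 2n$.
\end{proof}

An input is an $n\times n$ matrix in which every entry is a list of $n$ pairs of bits. Call the pairs $01$ and $10$ \emph{ties}. If the first pair of an entry that is not a tie is $bb$, at position $t$, then the entry has \emph{value} $b$ and \emph{depth} $t$. An entry consisting only of ties has no value. Define
\[
f(x)=\begin{cases}
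1, & \text{if in some row all entries have value $1$ and their depths sum to at most $2n$,}\\
0, & \text{if in some column all entries have value $0$ and their depths sum to at most $2n$,}\\
*, & \text{otherwise.}
\end{cases}
\]
Every row meets every column, so the first two cases exclude each other.

To certify $f(x)=1$ or $f(x)=0$, reveal each entry of the winning row or column down to its depth. This takes at most $2n$ pairs, so $\CC(f)\leq4n$. Also $\CC(f)\geq n$: a $1$-certificate for the all-ones input must touch every column, because an all-zero column gives $f=0$.

Let $z$ be the input in which every pair is $01$. No entry has a value, so $f(z)=*$.

\begin{claim}
$\CC_{\bar0}(f,z)\geq n^2$ and $\CC_{\bar1}(f,z)\geq n^2$.
\end{claim}

\begin{proof}
Suppose that $\rho$ agrees with $z$ and $|\rho|<n^2$. Let $F$ be the set of triples $(i,j,t)$ such that $\rho$ fixes a bit in the $t$-th pair of entry $(i,j)$, and take $i,t_1,\dots,t_n$ from Lemma~\ref{lem:free}. Starting from $z$, change the $t_j$-th pair of entry $(i,j)$ to $11$ for every $j$. The new input $x$ still agrees with $\rho$. Its entries in row $i$ have value $1$ and depths $t_1,\dots,t_n$, so $f(x)=1$. Hence $\rho$ is not a $\bar1$-certificate. The same argument, with rows and columns exchanged and $00$ in place of $11$, shows that $\rho$ is not a $\bar0$-certificate.
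\end{proof}

It remains to check monotonicity. Raising bits cannot create a pair $00$ or destroy a pair $11$, so an entry of value $1$ keeps its value and its depth does not grow. Thus raising bits preserves $f=1$. In the same way, lowering bits preserves $f=0$. Therefore $f$ is monotone, and Theorem~\ref{thm:main} is proved.\qed

\section{The implications}

Our function has $2n^3$ variables, compared with $2n^2$ in \cite{balodis}. The reductions between the puzzles of \cite{merged} lose only factors polylogarithmic in the input length, so Theorem~\ref{thm:main} still yields all the consequences listed in \cite{balodis}. These include the bounds for intersecting hypergraphs, Clique vs.\ Independent Set, the Alon--Saks--Seymour problem and sensitivity.

Two of the consequences follow straight from Lemma~\ref{lem:free}, with no logarithmic loss. Up to constants, both bounds are due to Pabbaraju \cite{pabbaraju}, whose construction is probabilistic. The explicit function below is essentially that of \cite{bk} with the labels and cards removed. For a total function $g$, let $\UC_1(g)$ be the least width of a DNF for $g$ whose terms are mutually exclusive.

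\begin{cor}\label{cor:uc}
For every $n\geq2$ there is an explicit total Boolean function $g$ with $\UC_1(g)\leq4n$ and $\CC_0(g)\geq n^2$.
\end{cor}

\begin{proof}
The variables are $y_{i,j,t}$ for $i,j,t\in[n]$ with $i\neq j$. Let $d(i,j)$ be the least $t$ with $y_{i,j,t}=1$, or $\infty$ if there is none. Say that $i$ \emph{wins} if $d(i,j)<d(j,i)$ for all $j\neq i$ and $\sum_{j\neq i}d(i,j)\leq2n$. Let $g(y)=1$ exactly when some $i$ wins.

Specifying the winner $i$ and the numbers $d(i,j)$ amounts to fixing $y_{i,j,t}$ and $y_{j,i,t}$ for all $j\neq i$ and $t\leq d(i,j)$. This is a term of width at most $4n$. An input has at most one winner, so these terms are mutually exclusive.

The all-zero input has no winner. Suppose that fewer than $n^2$ of its bits are fixed, and apply Lemma~\ref{lem:free} to their indices. Raising the unfixed bits $y_{i,j,t_j}$ for $j\neq i$ makes $i$ win. Hence $\CC_0(g)\geq n^2$.
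\end{proof}

\begin{cor}
The same function satisfies $\CC(g)\geq\deg(g)^2/16$, where $\deg(g)$ is the degree of the real multilinear polynomial representing $g$.
\end{cor}

\begin{proof}
The function $g$ is the sum of its mutually exclusive terms, and each term has degree at most $4n$.
\end{proof}

\end{document}
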